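\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
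\newcommand{\B}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}

\begin{document}

\title[Raising operators beyond Kirillov--Reshetikhin modules]{Raising operators and difference equations for graded characters with an arbitrary irreducible factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $q$-difference operators of Di Francesco and Kedem are raising operators for the graded characters of fusion products of Kirillov--Reshetikhin modules with one arbitrary irreducible $\fsl_{r+1}$-module, and that these characters satisfy the generalized quantum Toda equation. The level of the irreducible factor may exceed those of the other factors. We also compute all these characters as positive sums over crystal paths. The proofs rest on a freeness theorem, valid for every simple Lie algebra, which shows that such fusion products do not depend on the evaluation points. If all factors are arbitrary and $r\geq3$, the highest weights no longer determine the graded character.
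\end{abstract}

\maketitle

\section{Introduction}

We study the graded characters of Feigin--Loktev fusion products \cite{FL} of modules over the current algebra $\g[u]$, mainly for $\g=\fsl_{r+1}$. A fusion product is obtained by placing cyclic modules at distinct points of the line and filtering their tensor product by the degree in $u$. It is defined for arbitrary irreducible $\g$-modules, but is best understood when all factors are Kirillov--Reshetikhin (KR) modules. In type $A$ these are the modules $V(m\om_\al)$ of rectangular shape.

For KR factors the fusion product does not depend on the points \cite{AK,DFK08}, and in type $A$ its graded multiplicities are the generalized Kostka polynomials of \cite{SW,Sh}. Di Francesco and Kedem \cite{DFK15} proved that these characters are created from the constant $1$ by explicit $q$-difference operators, and that they obey a difference equation of Toda type. Their proofs go through fermionic formulas and the quantum $Q$-system, which are specific to KR-modules. The later extension of the operators to other classical types \cite{DFK21} stays within that setting.

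In this paper we prove both theorems when one factor is an arbitrary irreducible module $V(\la)$, and we determine the resulting characters completely. The $Q$-system is replaced by the geometry of a family of affine Schubert varieties.

Our results are as follows. Let $\g=\fsl_{r+1}$, with simple roots $\gamma_\al$ and highest root $\theta$. The \emph{level} of $V(\la)$ is $(\la,\theta)$. Given non-negative integers $\bn=\{n_i^{(\al)}\}$, almost all zero, let $\M_{\la,\bn}$ be the fusion product of $V(\la)$ with $n_i^{(\al)}$ copies of $V(i\om_\al)$ for all $i\geq 1$ and $\al\in[1,r]$. Its graded character and highest weight are
$$\chi_{\la,\bn}(q,\bz)=\sum_{j\geq0}q^j\ch_\bz\M_{\la,\bn}[j],\qquad \mu=\la+\sum_{i,\al}i\,n_i^{(\al)}\om_\al ,$$
where $z_1\cdots z_{r+1}=1$. Up to constant factors, the operators of \cite{DFK15} are
\begin{equation}\label{ops}
\D_{\al,k}=\sum_{\substack{I\subset[1,r+1]\\ |I|=\al}}\ \prod_{i\in I}z_i^k\prod_{i\in I,\ j\notin I}\frac{z_i}{z_i-z_j}\ D_I ,
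\end{equation}
where $D_I\,\bz^\xi=q^{(\xi,\eta_I)}\bz^\xi$ and $\eta_I$ is the weight of the monomial $\prod_{i\in I}z_i$. Adding the vector $\epsilon_{\al,i}$ to $\bn$ increases $n_i^{(\al)}$ by one, and $\epsilon_{0,i}=\epsilon_{r+1,i}=0$.

\vskip.1in
\noindent{\bf Theorem \ref{raise}.} {\it Let $k\geq1$. If all factors of $\M_{\la,\bn}$ have level at most $k+1$, then
\begin{equation}\label{raising}
\chi_{\la,\bn+\epsilon_{\al,k}}(q^{-1},\bz)=q^{-(\mu,\om_\al)}\,\D_{\al,k}\,\chi_{\la,\bn}(q^{-1},\bz).
\end{equation}}
\vskip.05in

The bound $k+1$ cannot be increased (Remark \ref{sharp}). The difference equation follows.

\vskip.1in
\noindent{\bf Theorem \ref{toda}.} {\it Let $k\geq2$, let all factors of $\M_{\la,\bn}$ have level at most $k$, and let $n_k^{(\al)},n_{k-1}^{(\al)}\geq1$ for all $\al$. Then the characters $\chi_{\la,\bn}=\chi_{\la,\bn}(q^{-1},\bz)$ satisfy
\begin{multline}\label{diffeq}
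\sum_{\al=1}^{r+1}\chi_{\la,\bn+\epsilon_{\al-1,k-1}-\epsilon_{\al,k-1}+\epsilon_{\al,k}-\epsilon_{\al-1,k}}\\
-\sum_{\al=1}^r q^{k-1-(\mu,\gamma_\al)}\chi_{\la,\bn+\epsilon_{\al-1,k-1}-\epsilon_{\al,k-1}+\epsilon_{\al+1,k}-\epsilon_{\al,k}}=(z_1+\cdots+z_{r+1})\,\chi_{\la,\bn}.
\end{multline}}
\vskip.05in

The case $\la=0$ gives the two main theorems of \cite{DFK15}. For general $\la$, the recursion \eqref{raising} does not add KR factors of level less than $(\la,\theta)-1$. The next formula has no restriction on the levels. In it, $\B$ is the tensor product of the crystals of the KR factors, and $E$ is the usual energy plus a boundary term, see \eqref{energy}.

\vskip.1in
\noindent{\bf Theorem \ref{paths}.} {\it For all $\la=\sum_\al\ell_\al\om_\al$ and all $\bn$,
\begin{equation}\label{pathsum}
\chi_{\la,\bn}(q,\bz)=\sum_{\substack{b\in\B\\ \varepsilon_\al(b)\leq\ell_\al\ (1\leq\al\leq r)}}q^{E(b)}\,s_{\la+\wt b}(\bz).
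\end{equation}}
\vskip.05in

These statements presuppose that $\M_{\la,\bn}$ does not depend on the points, as conjectured in \cite{FL}. We prove this for every simple Lie algebra (Theorem \ref{free} and Corollary \ref{indep}). Some restriction on the factors is necessary: for $r\geq3$, the graded character of a fusion product of arbitrary irreducible modules is not a function of their highest weights (Proposition \ref{counter}).

The closest earlier results assume that the level of $V(\la)$ is at most that of \emph{every} other factor. The fusion product is then a Demazure module if the other levels are equal \cite{Ve,CSVW}, and a generalized Demazure module otherwise (Naoi \cite{Na} for $\la=0$, Dumanski \cite{Du} in general). In that range \eqref{raising} is essentially the Demazure character formula. Dumanski's proof uses a nef line bundle on a convolution variety, and the bundle ceases to be nef when the levels are not ordered in this way. The removal of this hypothesis is the main point of the present paper. We use the global modules and the freeness criterion of Dumanski and Feigin \cite{DF}, their geometric realization as in \cite{DFF,Du}, and the interpretation of \eqref{ops} as a convolution with a line bundle on a Grassmannian, as in \cite{CW}. For recent results on products of just two irreducible factors, see \cite{Fo}.

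Section \ref{notation} fixes the notation. Section \ref{freeness} proves independence of the points. Section \ref{operators} treats the raising operators and the difference equation, and Section \ref{crystals} the sum over paths. A lemma based on Frobenius splitting is proved in Appendix A, and Proposition \ref{counter} in Appendix B.

\section{Notations and definitions}\label{notation}

\subsection{Current algebra modules}
In this section and the next, $\g=\n_-\oplus\mathfrak h\oplus\n_+$ is any complex simple Lie algebra of rank $r$, with $(\theta,\theta)=2$. Let $G$ be the simply connected group and $B$ the Borel subgroup with Lie algebra $\fb=\mathfrak h\oplus\n_+$. We write $f_\gamma$ for a root vector of weight $-\gamma$, and $f_\al=f_{\gamma_\al}$. A $\g$-module is regarded as a $\g[u]$-module killed by $u\g[u]$.

The KR-module $W_{\al,m}$ is the graded $\g[u]$-module generated by a vector of weight $m\om_\al$, subject to being killed by $\n_+[u]$, $u\mathfrak h[u]$, $f_\al u$, $f_\al^{m+1}$, and $f_\beta$ for $\beta\neq\al$. It is finite-dimensional, and in type $A$ it is $V(m\om_\al)$.

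For dominant $\nu$, the Demazure module $D(\ell,\nu)$ is the $\g[u]$-module generated by an extremal vector of $\mathfrak h$-weight $\nu$ in an integrable highest weight $\widehat\g$-module of level $\ell$. If $(\nu,\theta)\leq\ell$, it is $V(\nu)$.

\subsection{Fusion products and the global module}
Let $M(c)$ denote the pull-back of a $\g[u]$-module $M$ under $u\mapsto u+c$. Take finite-dimensional graded modules $M_j$ generated by highest weight vectors, and distinct points $c_j$. Then $\bigotimes_jM_j(c_j)$ is generated by the product $v$ of these vectors. The fusion product is the associated graded module of the filtration
$$F_d=U(\g[u])_{\leq d}\,v=U(\n_-[u])_{\leq d}\,v .$$
It is unchanged by a common translation of the points.

List the KR factors prescribed by $\bn$ as $W_j=W_{\al_j,m_j}$, $1\leq j\leq N$. Let $A=\C[c_1,\dots,c_N]$ and $\m=(c_1,\dots,c_N)$.

\begin{defn}
The \emph{global module} $\MM=\MM_{\la,\bn}$ is the $U(\g[u])\otimes A$-submodule generated by $v$ in
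\begin{equation}\label{ambient}
V(\la)\otimes W_1(c_1)\otimes\cdots\otimes W_N(c_N)\otimes A .
\end{equation}
\end{defn}

It is graded, with $\deg c_j=1$, and it is a finitely generated $A$-module of the same rank as \eqref{ambient}. We write $\MM_\bc$ for its fibre at $\bc\in\A^N$.

\subsection{Bott--Samelson varieties}
Let $\I\subset G[[u]]$ be an Iwahori subgroup, that is, the preimage of a Borel subgroup of $G$. A word in the affine simple reflections defines a Bott--Samelson variety $Z$ with a map to the affine flag variety. Its boundary $\partial Z$ has simple normal crossings, with one component for each letter. Let $\cL(\Lambda)$ be the line bundle of an affine weight $\Lambda$, and $\widehat\rho$ the sum of the fundamental affine weights, so that $\cL(\widehat\rho)$ is ample on the flag variety. We use the following facts \cite[Chapters 7, 8]{Ku}.
\begin{itemize}
\item[(S1)] $-K_Z-\partial Z$ is the pull-back of $\cL(\widehat\rho)$.
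\item[(S2)] If $\Lambda$ is dominant, and $\partial'$ is the sum of the components attached to a reduced (possibly empty) subword of consecutive letters, then $H^{>0}(Z,\cL(\Lambda)(-\partial'))=0$.
\item[(S3)] Schubert varieties $X$ are normal and Cohen--Macaulay. A reduced word gives a resolution $Z\to X$, and $\partial Z$ is the preimage of the complement $\partial X$ of the open cell. For dominant $\Lambda$, the dual of $H^0(Z,\cL(\Lambda))$ is the corresponding Demazure module.
\end{itemize}

\section{Independence of the evaluation points}\label{freeness}

\subsection{The freeness theorem}

\begin{thm}\label{free}
For every simple Lie algebra $\g$, every dominant $\la$ and every $\bn$, the $A$-module $\MM_{\la,\bn}$ is free.
\end{thm}

\begin{cor}\label{indep}
{\rm(a)} For all choices of distinct points, the fusion product $\M_{\la,\bn}=V(\la)*W_1*\cdots*W_N$ is isomorphic to $\MM/\m\MM$.

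{\rm(b)} If $c_j=0$ exactly for $j\leq p$, then $\MM_\bc\cong(V(\la)*W_1*\cdots*W_p)\otimes M''$, where the action on $M''$ extends to $\g[u,u^{-1}]$.
\end{cor}

\begin{proof}
(a) Translate so that $V(\la)$ sits at $0$. Specialization at $\bc$ maps the degree $d$ part of $\MM$ onto $F_d$, and that of $\m\MM$ into $F_{d-1}$. Hence $\MM/\m\MM$ surjects onto the fusion product. The dimensions agree by freeness.

(b) We have $\MM\subset\MM'\otimes\MM''$, the product of the global modules of $V(\la),W_1,\dots,W_p$ and of the remaining factors. The fibres of $\MM'$ and $\MM''$ at $\bc$ are cyclic, and are killed by $\g\otimes J'$ and $\g\otimes J''$ for coprime ideals $J'=(u^e)$ and $J''$ of $\C[u]$. So their tensor product is generated by $v$. It is therefore a quotient of $\MM_\bc$, of the same dimension. Finally, $u$ is invertible modulo $J''$.
\end{proof}

Part (a) does not extend to arbitrary factors, even for characters. The following is proved in Appendix B.

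\begin{prop}\label{counter}
For $r\geq3$ there are irreducible $\fsl_{r+1}$-modules whose fusion product has a graded character that depends on the evaluation points.
\end{prop}

The rest of this section proves Theorem \ref{free}.

\subsection{Sections on log Fano families}

\begin{defn}
A \emph{log Fano family} is a flat projective morphism $\X\to\A^N$ with normal, irreducible, Gorenstein fibres, which admits an effective $\Q$-Cartier $\Q$-divisor $\Delta$ on $\X$ as follows. The central fibre $X_0$ is not in the support of $\Delta$, the pair $(X_0,\Delta|_{X_0})$ is Kawamata log terminal (klt), and $-K_{X_0}-\Delta|_{X_0}$ is ample.
\end{defn}

\begin{lemma}\label{key}
Let $\X$ be a log Fano family. Let $\U\subset\X$ be an open subset which meets $X_0$ and whose complement has codimension at least two. Let $\cL$ be any line bundle on $\U$ and $H=H^0(\U,\cL)$. Then $H$ is finitely generated over $A$, its localization $H_\m$ is free, and $H/\m H\to H^0(\U\cap X_0,\cL)$ is injective.
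\end{lemma}

The proof is in Appendix A. Note that no positivity is required of $\cL$.

\subsection{A family of Schubert varieties}\label{family}
Let $\check\om_j$ be the fundamental coweight of the node $\al_j$. In the Beilinson--Drinfeld Grassmannian of the adjoint group, let $\mathcal S\to\A^N$ be the closure of the orbit of the section $\prod_j(u-c_j)^{-\check\om_j}$. It is flat and projective. Its fibres are reduced, and are products of spherical Schubert varieties (\cite[Proposition 1.2.4]{Zh}, \cite[Section 2]{DFF}).

The open orbit in a spherical Schubert variety has complement of codimension at least two. Its canonical bundle is $\cO(-h^\vee)$, where $h^\vee$ is the dual Coxeter number, as one sees from the isotropy characters. By (S3), these varieties are normal and Gorenstein.

Let $\X\to\mathcal S$ be the $G/B$-bundle of Borel reductions at $u=0$. The standard reduction gives a section $x(\bc)$ of $\X\to\A^N$. The current group acts through a smooth group scheme $\mathcal G\to\A^N$, whose fibres are the connected groups $G\big(\C[u]/(u\prod_j(u-c_j))^e\big)$ for a large $e$. The stabilizer of $x(\bc)$ in $\g[u]$ is
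$$\fb[u]\oplus\bigoplus_{\gamma>0}\ u\prod_j(u-c_j)^{\langle\gamma,\check\om_j\rangle}\,\C[u]\,f_\gamma .$$
For every $\bc$, its codimension equals the dimension of the fibre $X_\bc$. By the fibrewise criterion, the orbit map $\mathcal G\to\X$ is smooth. Its image $\U$ is open, and is dense in each fibre.

If the $c_j$ are distinct and nonzero, then $\U_\bc=G/B\times\prod_jO_j$, where the $O_j$ are the open orbits in the factors of $\mathcal S_\bc$. Hence $\X\setminus\U$ has codimension at least two.

Let $P^\al\supset B$ be the maximal parabolic subgroup of the node $\al$. The formulas $g\,x(\bc)\mapsto g(0)B$ and $g\,x(\bc)\mapsto g(c_j)P^{\al_j}$ define morphisms
$$\pi_0:\U\to G/B,\qquad \pi_j:\U\to G/P^{\al_j}.$$
Indeed, $\mathcal G\times_\U\mathcal G$ is smooth over $\A^N$, so the descent condition need only be checked for general $\bc$, where it is clear.

The fibre $X_0$ is stable under $G[[u]]$, and is a Schubert variety in the affine flag variety for any Iwahori subgroup of $G[[u]]$.

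\begin{lemma}\label{boundary}
Let $B'$ be a Borel subgroup of $G$, and $\partial X_0$ the boundary for the corresponding Iwahori subgroup. There is an effective $\Q$-Cartier divisor $\E$ on $\X$, invariant under all $g\in G[u]$ with $g(0)\in B'$, such that $\E|_{X_0}=\partial X_0$. Moreover, $\X$ is a log Fano family.
\end{lemma}

\begin{proof}
After translating by $G$, we may take $B'$ opposite to $B$. Let $\E$ be the closure of the pull-back by $\pi_0$ of the complement of the open $B'$-orbit. Over $\{c_1\cdots c_N\neq0\}$ we have $\X=\mathcal S\times G/B$, so $2\E\sim-K_{\X/\mathcal S}$ there. This holds on all of $\X$, because the divisors $\{c_j=0\}$ are prime and principal. Thus $2\E$ is Cartier, and
$$-K_{X_0}-\E|_{X_0}\sim_\Q h^\vee\cO(1)-\tfrac12K_{X_0/\mathcal S_0}\sim_\Q\cL(\widehat\rho).$$
For the last step, the middle class has degree $1$ on the Schubert curves of the finite nodes, and degree $h^\vee-(\rho,\theta)=1$ on that of the affine node.

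Pushing (S1) forward gives $-K_{X_0}-\partial X_0\sim\cL(\widehat\rho)$ as well. Now $\E$ misses the open cell of $X_0$, which is the orbit of $x(0)$. This cell is an affine space, so the components of $\partial X_0$ are independent in the class group. Hence $\E|_{X_0}=\partial X_0$.

On a Bott--Samelson resolution $Z$, the divisor $K_{X_0}+\partial X_0$ pulls back to $K_Z+\partial Z$ by (S1), and the pull-back of $\partial X_0$ has support $\partial Z$ by (S3). So $\Delta=(1-\delta)\E$ has the required properties for small rational $\delta>0$ (compare \cite{AS}).
\end{proof}

\subsection{Proof of Theorem \ref{free}}\label{prooffree}
Let $\cL$ be the tensor product of the pull-backs, by $\pi_0$ and the $\pi_j$, of the line bundles whose spaces of sections are $V(\la)^*$ and $V(m_j\om_{\al_j})^*$. Put $H=H^0(\U,\cL)$ and $H^\vee={\rm Hom}_A(H,A)$.

The sections of the $j$-th bundle on $O_j$ form the dual of $W_j(c_j)$. Indeed, this space is finite-dimensional, as the boundary of $O_j$ has codimension at least two. Its dual is generated by evaluation at the base point, which satisfies the defining relations of $W_j(c_j)$. Conversely, the stabilizer of the base point is connected and acts on the generator of $W_j(c_j)$ by the character $m_j\om_{\al_j}$, so the matrix coefficients of that generator are sections.

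Over the fraction field of $A$, this identifies $H^\vee$ with \eqref{ambient}, and evaluation along $x(\bc)$ with $v$. Hence $\MM\subset H^\vee$.

By Lemmas \ref{key} and \ref{boundary}, $H_\m$ is free, and $H/\m H$ is a space of sections on the single orbit $\U\cap X_0$. A section with zero Taylor series at $x(0)$ vanishes. Therefore $v$ generates the $\g[u]$-module $(H/\m H)^*=H^\vee/\m H^\vee$. By Nakayama's lemma,
\begin{equation}\label{dual}
\MM_\m=H^\vee_\m .
\end{equation}
So $\MM_\m$ is free. Since $\MM$ is graded, it is free. \qed

\section{Raising operators and difference equations}\label{operators}

\subsection{The main results}
From now on $\g=\fsl_{r+1}$.

\begin{thm}\label{raise}
Let $k\geq1$. If all factors of $\M_{\la,\bn}$ have level at most $k+1$, then \eqref{raising} holds for all $\al\in[1,r]$.
\end{thm}

Adding the KR factors in increasing order of level, we obtain:

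\begin{cor}
Let $h=\max(1,(\la,\theta)-1)$, let $\bn^<$ be the part of $\bn$ in levels less than $h$, and let $k$ bound the levels occurring in $\bn$. Then
$$\chi_{\la,\bn}(q^{-1},\bz)=q^{-a}\prod_{\al=1}^r(\D_{\al,k})^{n_k^{(\al)}}\cdots\prod_{\al=1}^r(\D_{\al,h})^{n_h^{(\al)}}\ \chi_{\la,\bn^<}(q^{-1},\bz),$$
where $a$ is fixed by requiring that $s_\mu$ have coefficient $1$. If $\bn^<=0$, the last factor is the Schur function $s_\la$.
\end{cor}

\begin{thm}\label{toda}
Let $k\geq2$. If all factors of $\M_{\la,\bn}$ have level at most $k$, and $n_k^{(\al)},n_{k-1}^{(\al)}\geq1$ for all $\al$, then \eqref{diffeq} holds.
\end{thm}

\begin{remark}\label{sharp}
The bound in Theorem \ref{raise} is sharp. For $r=1$, $\la=(k+2)\om_1$ and $\bn=0$, the coefficient of $q^{-k-2}$ on the right of \eqref{raising} is $-1$.
\end{remark}

We reduce Theorem \ref{raise} to a vanishing statement. This is proved first for two factors, and then in general.

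\subsection{Acyclic modules}\label{acyc}
Fix $\al$ and $k$. Write $\om=\om_\al$ and $P=P^\al$, with Lie algebra $\mathfrak p$. The automorphism $\sigma={\rm Ad}(u^\om)$ of the loop algebra multiplies the root space of $\gamma$ by $u^{(\gamma,\om)}$. It maps $\fa=\mathfrak p+u\g[u]$ into $\g[u]$. So a $\g[u]$-module $M$ gives an $\fa$-module
$$M^\sigma=\sigma^*M\otimes\C_{k\om}.$$
Let $\V(M)$ be the homogeneous bundle on the Grassmannian $G/P$ with fibre $(M^\sigma)^*$.

Choose a reduced word $s_{i_n}\cdots s_{i_1}$ for the minimal representative of the open cell of $G/P$. With $P_i$ the minimal parabolic subgroups, put
$$Z_s=P_{i_s}\times^B\cdots\times^BP_{i_1}/B\longrightarrow G/P\qquad(0\leq s\leq n).$$
Since $\om$ is minuscule, Chevalley's formula shows that $\cO(1)$ pulls back to $\cO(\partial Z_s)$.

\begin{defn}
$M$ is \emph{acyclic} if $H^{>0}(Z_s,\V(M))=0$ for $0\leq s\leq n$.
\end{defn}

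Acyclicity passes to extensions and to direct summands. It is also preserved by tensoring with a finite-dimensional $\g[u,u^{-1}]$-module $M''$, because $\sigma^*M''$ is then a $G$-module and defines a trivial bundle.

\begin{lemma}\label{euler}
If $M=\M_{\la,\bn}$ is acyclic, then \eqref{raising} holds.
\end{lemma}

\begin{proof}
Let $M'=\M_{\la,\bn+\epsilon_{\al,k}}$. By Corollary \ref{indep}, we may put the new factor at $0$ and all the others at nonzero points. Let $T$ be the tensor product of the others. Let $\kappa$ be the operator on $T$ which acts on the factor at $c$ by the torus element $c^\om$, normalized to fix $v$. Then $\kappa\,y\,\kappa^{-1}=\sigma(y)$ on $T$ for $y\in\fa$. Hence
$$T^\sigma\to T\otimes V(k\om),\qquad w\mapsto\kappa^{-1}w\otimes v_{k\om}$$
is a map of $\fa$-modules. Since $f_\gamma u^j=\sigma(f_\gamma u^{j+(\gamma,\om)})$, it sends the weight $\xi$ part of $F_d$ into $F_{d+(\mu-\xi,\om)}$.

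Regrade $M^\sigma$ by adding $(\mu-\xi,\om)$ to the degree on $M_\xi$. We obtain a graded $\fa$-map $M^\sigma\to M'$ whose image contains the generator. As $U(\g[u])=U(\g)U(\fa)$, this image generates $M'$ over $\g$. Frobenius reciprocity gives a graded surjection
$$H^0(G/P,\V(M))^*\to M'.$$

The map $Z_n\to G/P$ is birational, so $\V(M)$ has no higher cohomology on $G/P$. By Weyl's formula, the character of the source, graded by $q^{-1}$, is the right side of \eqref{raising}. At $q=1$ this equals $s_{k\om}\ch M=\ch M'$. The surjection is therefore an isomorphism.
\end{proof}

Let $\I$ be the Iwahori subgroup over $B$. Then $\I'=\sigma(\I)$ is again an Iwahori subgroup of $G[[u]]$. For a variety $Y$ on which $B$ acts through $\sigma$, write
$$Z_s\tilde\times Y=P_{i_s}\times^B\cdots\times^BP_{i_1}\times^BY.$$
If $Z'$ is an affine Bott--Samelson variety for $\I'$, then so is $Z_s\tilde\times Z'$, for the concatenated word.

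\begin{lemma}\label{dem}
The modules $D(k+1,\nu)$ are acyclic. In particular, $V(\la)$ is acyclic if $(\la,\theta)\leq k+1$.
\end{lemma}

\begin{proof}
Being $G$-stable, $D=D(k+1,\nu)$ is a Demazure module for $\I'$. So $D^*=H^0(Z',\cL(\Lambda))$, with $\Lambda$ dominant of level $k+1$, and there is no higher cohomology. The lift of $\sigma$ to $\widehat\g$ adds $\om(h)$ times the central element to $h\in\mathfrak h$. Hence the direct image of $\cL(\Lambda)$ under $Z_s\tilde\times Z'\to Z_s$ has fibre $(\sigma^*D\otimes\C_{(k+1)\om})^*$. It is thus $\V(D)(\partial Z_s)$, and the lemma follows from (S2).
\end{proof}

\subsection{Proof for two factors}

\begin{lemma}\label{two}
Let $\ell=k+1$ and $W=V(m\om_\beta)$. If $m\leq\ell$ and $(\la,\theta)\leq\ell$, then $V(\la)*W$ is acyclic.
\end{lemma}

\begin{proof}
To a copy of $V(\nu)$ in degree $j$ of a graded $\g[u]$-module, assign the number $\tau=j+(\nu,\om_\beta)$. Since $(\gamma,\om_\beta)\geq-1$ for all roots $\gamma$, the components with $\tau\geq a$ form a submodule. Taking the subquotient $\gr_a$ where $\tau=a$ is an exact functor.

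For a $\g$-module $V$, put $T(V)=V\otimes W(c)\otimes\C[c^{\pm1}]$. We claim that the global module $\MM\subset T(V(\la))$ is the part with $\tau\geq a$, where $a=(\la+m\om_\beta,\om_\beta)$. It is contained in that part because $v$ is. Conversely, $W_\xi$ is spanned by products of $d=(m\om_\beta-\xi,\om_\beta)$ root vectors applied to the highest vector, so $v_\la\otimes c^dW_\xi\subset\MM$. Moreover, $v_\la\otimes W_\xi$ surjects onto the $\n_-$-coinvariants of $V(\la)\otimes W$ of weight $\la+\xi$. So the $\g$-module it generates contains the isotypic component of type $\la+\xi$. This proves the claim, and gives
$$V(\la)*W=\MM/c\,\MM=\gr_aT(V(\la)).$$

Write $\la=\la'+\la''$ with dominant weights of levels at most $\ell-m$ and $m$ respectively. Then $V(\la)$ is a direct summand of $V=V(\la')\otimes V(\la'')$. By Lemma \ref{dem}, it suffices to show that $\gr_aT(V)$ is filtered by modules $D(\ell,\nu)$.

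The module $T(V(\la''))$ is filtered by shifts of $V(\la'')*W$, which is $D=D(m,\la''+m\om_\beta)$ by \cite{Ve}. Joseph's theorem states that, for a symmetric Cartan matrix, a Demazure module twisted by a dominant weight is filtered by Demazure modules (\cite[Theorem 5.22]{Jo}; see \cite[Corollary 2.13]{Na}). Apply it to $D$ and the weight $\la'+(\ell-m)\Lambda_0$. Then apply the Demazure functor of the longest element of the finite Weyl group, which is exact on such filtrations. The result is that $V(\la')\otimes D$, and hence $T(V)$, is filtered by shifts of modules $D(\ell,\nu)$. It remains to show that $\tau$ is constant on each of these.

Each such $V(\nu)$ occurs in $V(\eta)\otimes W$ for a partition $\eta$ with $\eta_1-\eta_{r+1}\leq\ell$. By the Littlewood--Richardson rule, the parts of $\nu$ satisfy
$$\eta_{r+1}+m\leq\nu_i\leq\eta_1+m\quad(i\leq\beta),\qquad \eta_{r+1}\leq\nu_i\leq\eta_1\quad(i>\beta).$$
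As $\nu$ is dominant, it follows that $|(\nu-\ell\om_\beta,\gamma)|\leq\ell$ for all roots $\gamma$. This says that $\nu$ lies in a closed level $\ell$ alcove with vertex $\ell\om_\beta$. These alcoves are permuted transitively by the group generated by the $s_i$ with $0\leq i\leq r$, $i\neq\beta$.

So the extremal vector $v_\nu$ lies in the space generated from the affine highest weight vector by the Levi subalgebra omitting the node $\beta$. This space is stable under $\fb+u\g[u]$. On it, the degree plus the pairing of the weight with $\om_\beta$ is constant. Since $D(\ell,\nu)=U(\n_-)U(\fb+u\g[u])v_\nu$, the same is true on the $\n_-$-coinvariants of $D(\ell,\nu)$. Thus $\tau$ is constant.
\end{proof}

\subsection{Proof for any number of factors}

\begin{lemma}\label{twisted}
With $\X$ as in Section \ref{family}, $Z_s\tilde\times\X\to\A^N$ is a log Fano family.
\end{lemma}

\begin{proof}
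Take the divisor $\E$ of Lemma \ref{boundary} for $\I'$. It is invariant under $\sigma(B)$, so it defines a $\Q$-Cartier divisor $\widetilde\E$ on $Z_s\tilde\times\X$. The central fibre $Y_0=Z_s\tilde\times X_0$ is resolved by an affine Bott--Samelson variety $Z$, on which $K_{Y_0}+\partial Z_s+\widetilde\E$ pulls back to $K_Z+\partial Z$. By (S1), its negative is nef, and is ample on the fibres of $Y_0\to Z_s$.

The divisor $\partial Z_s$ is nef, and its components generate the Picard group of $Z_s$. So there is an ample $\Q$-divisor $\Theta$ on $Z_s$ which is a combination of all these components with coefficients in $(0,1)$. Then $-K_{Y_0}-\partial Z_s-\widetilde\E+\Theta$ is ample. For small $\delta>0$, the divisor $\Delta=\partial Z_s-\Theta+(1-\delta)\widetilde\E$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raise}]
By Theorem \ref{free}, $\V(\MM)$ is a vector bundle on $Z_s\times\A^N$. We show by induction on $s$ that it has no higher cohomology. By base change, $\MM/\m\MM$ is then acyclic, and Lemma \ref{euler} applies.

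The case $s=0$ is trivial. Assume the claim for $s-1$. The fibration $Z_s\to P_{i_s}/B$ has fibre $Z_{s-1}$, so the cohomology on $Z_s$ is that of a vector bundle on $\mathbb P^1\times\A^N$. It is therefore computed, compatibly with base change, by a complex $C^0\to C^1$ of graded free $A$-modules of finite rank. Call its kernel $H^0$ and its cokernel $H^1$.

By \eqref{dual}, after localizing at $\m$, the module $H^0$ is the space of sections on $Z_s\tilde\times\U$ of the line bundle induced by $\cL\otimes\C_{-k\om}$. By Lemmas \ref{key} and \ref{twisted}, $H^0/\m H^0$ injects into the sections on the central fibre. This restriction map factors through $H^0(Z_s,\V(\MM/\m\MM))\subset C^0/\m C^0$. So $H^0/\m H^0\to C^0/\m C^0$ is injective, and $H^0$ is a direct summand of $C^0$. We obtain a free resolution
$$0\to C^0/H^0\to C^1\to H^1\to0 .$$

The fibre of $H^1$ at $\bc$ is $H^1(Z_s,\V(\MM_\bc))$. If at most one $c_j$ vanishes, then $\MM_\bc$ is acyclic by Corollary \ref{indep}(b) and Lemmas \ref{dem} and \ref{two}. So the support of $H^1$ contains no hypersurface. The two free modules in the resolution therefore have equal rank, and this support is the zero set of a determinant. It must be empty, and $H^1=0$.
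\end{proof}

\subsection{The difference equation}

\begin{proof}[Proof of Theorem \ref{toda}]
Write $\bn=\bn'+\bn''$, where $\bn'$ is supported in levels $k-1$ and $k$, with all these entries positive, and $\bn''$ is supported in levels at most $k-1$. Let $\mu''$ be the highest weight of $\M_{\la,\bn''}$. For any $\bp\geq0$ supported in levels $k-1$ and $k$, Theorem \ref{raise} gives
$$\chi_{\la,\bp+\bn''}=q^{-(\zeta(\bp),\mu'')}X_\bp\,\chi_{\la,\bn''},\qquad\zeta(\bp)=\sum_\al\big(p_{k-1}^{(\al)}+p_k^{(\al)}\big)\om_\al ,$$
where the operator $X_\bp$ depends only on $\bp$.

The shifts in the first sum of \eqref{diffeq} preserve $\zeta$. Those in the second subtract $\gamma_\al$ from it, which cancels the dependence of $q^{-(\mu,\gamma_\al)}$ on $\mu''$. So the difference of the two sides of \eqref{diffeq} is $q^{-(\zeta(\bn'),\mu'')}Y\chi_{\la,\bn''}$, where the linear operator $Y$ depends only on $\bn'$.

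For $\la=0$, equation \eqref{diffeq} is proved in \cite[Section 3]{DFK15}. Thus $Y$ kills $\chi_{0,\bn''}$ for all $\bn''$ of level one. These characters are unitriangular in the Schur functions, and form a basis of the symmetric functions. Hence $Y$ kills every $\chi_{\la,\bn''}$.
\end{proof}

\section{The characters as sums over paths}\label{crystals}

\subsection{The energy function}
Let $\B_j$ be the crystal of $V(m_j\om_{\al_j})$, the set of semistandard tableaux of that rectangular shape. Let $\B=\B_1\otimes\cdots\otimes\B_N$, with the tensor product convention of \cite{Ka}. For $b\in\B_j$, let $d(b)=(m_j\om_{\al_j}-\wt b,\om_{\al_j})$, the number of entries greater than $\al_j$.

The product $\B_i\otimes\B_j$ is multiplicity-free, so there is a unique isomorphism $R:\B_i\otimes\B_j\to\B_j\otimes\B_i$. The local energy $\mathsf H(b\otimes b')$ is the number of boxes below row $\max(\al_i,\al_j)$ in the shape of the component containing $b\otimes b'$ \cite{SW,Sh}. For $b\in\B$, let $b_j^{(i)}\in\B_j$ be the element obtained by moving the $j$-th factor to position $i$ with $R$. Set
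\begin{equation}\label{energy}
E_j(b)=d\big(b_j^{(1)}\big)+\sum_{i<j}\mathsf H\big(b_i\otimes b_j^{(i+1)}\big),\qquad E(b)=\sum_{j=1}^NE_j(b).
\end{equation}

\begin{thm}\label{paths}
Formula \eqref{pathsum} holds for all $\la$ and $\bn$.
\end{thm}

For $\la=0$ the terms $d(b_j^{(1)})$ vanish on all the paths that occur, and we recover the sums of \cite{SW,Sh}.

\begin{example}
Let $r=2$ and $\ell_1,\ell_2\geq2$. The graded character of $V(\la)*V(\om_1)*V(\om_2)$ is
$$s_{\la+\theta}+q\,(s_{\la+\gamma_1}+s_{\la+\gamma_2}+s_\la)+q^2(2s_\la+s_{\la-\gamma_1}+s_{\la-\gamma_2}+s_{\la-\theta}).$$
\end{example}

\subsection{Global bases}
Let $t$ be the quantum parameter. Kashiwara \cite{Ka} calls a finite-dimensional $U_t'(\widehat\g)$-module \emph{good} if it has a bar involution, a global basis and a simple crystal. We recall why the quantum KR-modules $\mathbf W_j$ of type $A$ are good.

Let promotion, whose $(r+1)$-st power is the identity, permute the global basis of the $U_t(\g)$-module of highest weight $m\om_\al$. The restrictions of this module to the nodes $[1,r-1]$ and $[2,r]$ are sums of irreducible modules, each of which is a sum of weight spaces. Promotion matches their crystals, and hence their global bases. So it conjugates $e_i,f_i$ to $e_{i+1},f_{i+1}$ for $i<r$. Define $e_0,f_0$ by one more conjugation. For $r\geq2$, each affine relation is conjugate to a relation of $U_t(\g)$. For $r=1$, we get the usual evaluation module. By symmetry, the basis is global for the node $0$ as well. The crystal is simple because it has only one classical highest weight element.

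Let $\mathbf N$ be the $\Q[t^{\pm1}]$-submodule of $\bigotimes_j\mathbf W_j[c_j^{\pm1}]$ generated from $v$ by the divided powers of the $e_i,f_i$ and by the $c_j^{\pm1}$. By \cite[Sections 2, 6--8]{Ka}, $\mathbf N$ has a global basis $\{c^a\sG(b):a\in\Z^N,\ b\in\B\}$, for the tensor product crystal lattice and the bar involution fixing $v$ and the $c_j$. It has the following properties.
\begin{itemize}
\item[(G1)] $c^a\sG(b)$ is $c^a\sG(b_1)\otimes\cdots\otimes\sG(b_N)$ plus a combination of strictly higher tensors of this kind. Tensors are ordered by comparing, in the dominance order, the affine weights of their first $j$ factors for all $j$.
\item[(G2)] $\sum_{n>\ell}f_\al^{(n)}\mathbf N$ is spanned by the $c^a\sG(b)$ with $\varepsilon_\al(b)>\ell$.
\end{itemize}
The normalized $R$-matrix of two adjacent factors fixes $v$. It therefore identifies the modules $\mathbf N$ for the two orders, together with their bar involutions. It also preserves the crystal lattices \cite[Sections 10, 11]{Ka}. Hence:
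\begin{itemize}
\item[(G3)] It matches the global bases by the affine combinatorial $R$-matrix
$$c_i^{a}\,b\otimes c_j^{a'}b'\mapsto c_j^{a'-\mathsf H(b\otimes b')}\,\tilde b'\otimes c_i^{a+\mathsf H(b\otimes b')}\,\tilde b,\qquad\text{where }\tilde b'\otimes\tilde b=R(b\otimes b').$$
\end{itemize}

\subsection{Proof of Theorem \ref{paths}}
Set $t=1$ and extend scalars to $\C$. After rescaling the $c_j$, the image of $\mathbf N$ is $\MM^\circ=\MM_{0,\bn}[c_1^{-1},\dots,c_N^{-1}]$. By (G1), the vectors $c^a\sG(b)$ form a basis of $\MM^\circ$, and they have degree $\sum_j a_j$. The $R$-matrix becomes the exchange of factors, since both are module maps fixing $v$.

For a tensor $c^ay_1\otimes\cdots\otimes y_N$ of weight vectors, put $w_j=a_j-(m_j\om_{\al_j}-\wt y_j,\om_{\al_j})$. For any vector, let $w_j$ be the minimum over its nonzero components. Note that $w_1$ is the coefficient of the simple root $\gamma_{\al_1}$ in the affine weight of the first factor, measured from $m_1\om_{\al_1}$. It weakly increases along the order in (G1). Hence $w_1(c^a\sG(b))=a_1-d(b_1)$. Also, $w_1$ of a combination of basis vectors is the minimum over its terms, because a lowest term among those attaining the minimum cannot cancel. Moving the $j$-th factor to the front by (G3), we find that
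\begin{equation}\label{adapted}
\{y\in\MM^\circ:w_j(y)\geq0\}\quad\text{has the basis}\quad\{c^a\sG(b):a_j\geq E_j(b)\}.
\end{equation}

Let $\LL=U(u\n_-[u])A\,v\subset\MM^\circ$. For fundamental factors this is a global form of the generalized Weyl modules of \cite{FM}. We have $\MM_{\la,\bn}=U(\n_-)(v_\la\otimes\LL)$ inside $V(\la)\otimes\MM^\circ$. Taking $\n_-$-coinvariants is exact on integrable $\g$-modules. So the coinvariants of $\MM_{\la,\bn}$ are, up to a shift of weights by $\la$, the image of
\begin{equation}\label{coinv}
\LL\longrightarrow\MM^\circ\Big/\sum_\al f_\al^{\ell_\al+1}\MM^\circ .
\end{equation}

If all $\ell_\al$ are large, this image is $\LL$. By Theorem \ref{free}, $\LL$ is therefore free, and it is the intersection of its localizations at the primes of height one. Inverting all the $c_j$ gives $\MM^\circ$. At the prime $(c_j)$, by the Chinese remainder theorem, $u\n_-[u]$ acts as $c_j\n_-$ on the $j$-th factor and independently as $\n_-$ on each other factor. This localization is thus defined by $w_j\geq0$. It follows that
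$$\LL=\{y\in\MM^\circ:w_j(y)\geq0\text{ for all }j\}.$$

By \eqref{adapted}, the vectors $\prod_jc_j^{E_j(b)}\sG(b)$, of degree $E(b)$, form an $A$-basis of $\LL$. By (G2), those with $\varepsilon_\al(b)\leq\ell_\al$ for all $\al$ give an $A$-basis of the image of \eqref{coinv}. Reducing modulo $\m$ yields \eqref{pathsum}. \qed

\section{Conclusion}

We have extended the raising operator formula and the difference equation of \cite{DFK15} to fusion products with one arbitrary irreducible factor, and computed their graded characters at all levels. Proposition \ref{counter} shows that no formula in terms of highest weights alone can cover all irreducible factors when $r\geq3$.

Three questions remain. Our example has many factors that are not KR-modules, and we do not know the least number needed. We also do not know whether \eqref{raising} holds for several arbitrary factors when their points are kept fixed. Finally, although Theorem \ref{free} holds in all types, we have proved the character formulas only in type $A$, where every fundamental weight is minuscule.

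\begin{appendix}

\section{Proof of Lemma \ref{key}}

We show that a section vanishing on the central fibre lies in $\m H$ if poles are allowed, and then remove the poles with a Frobenius splitting.

\subsection{Reductions}
The variety $\X$ is normal and Gorenstein. The direct image $\cF$ of $\cL$ on $\X$ is coherent and reflexive, so $H=H^0(\X,\cF)$ is finitely generated. Sections whose restrictions to $\U\cap X_0$ are independent over $\C$ are independent over $A$: by flatness, one may take the lowest degree terms of a relation. So the injectivity statement implies $\dim H/\m H\leq{\rm rank}\,H$, and hence that $H_\m$ is free.

Suppose then that $f\in H$ vanishes on $\U\cap X_0$, but $f\notin\m H$. Its image in $\cF/\m\cF$ is supported on a proper closed subset of $X_0$. It is therefore killed by a section, not identically zero on $X_0$, of an arbitrarily high power of an ample bundle. Let $\Theta$ be the divisor of that section. By Serre vanishing for the kernel of $\cF^N\to\m\cF$, we can write
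\begin{equation}\label{poles}
f=\sum_jc_jf_j,\qquad f_j\in H^0(\X,\cF(\Theta)).
\end{equation}

Spread all these data out over a finitely generated subring of $\C$. Reduce to a general closed point, and pass to the algebraic closure $\Bbbk$ of its residue field. Its characteristic $p$ is prime to the Cartier index of $\Delta$. By generic flatness, the formation of $H$ commutes with this reduction, the sheaf $\cF$ stays reflexive, and still $f\notin\m H$. Finally, replace the base by the spectrum of the local ring $S=\Bbbk[c_1,\dots,c_N]_\m$.

\subsection{The splitting}
A subscript $0$ denotes restriction to $X_0$, and ${\rm Fr}$ is the Frobenius morphism. Schwede and Smith \cite{SS} proved that the general reduction of a projective klt pair $(X_0,\Delta_0)$ with $-K_{X_0}-\Delta_0$ ample is globally $F$-regular. For the effective divisor $\Theta_0$ this means that, for $Q=p^e$ with $e$ sufficiently divisible, there is a map
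$$\phi_0:{\rm Fr}^e_*\,\cO_{X_0}\big((Q-1)\Delta_0+\Theta_0\big)\to\cO_{X_0},\qquad\phi_0(1)=1 .$$
By duality, $\phi_0$ is a section over $X_0$ of the line bundle $\cO((1-Q)(K_\X+\Delta)-\Theta)$. For large $e$, this bundle has no higher cohomology on $X_0$. So the section lifts to a section $s$ over $\X$.

Since $\Delta$ is effective, the section $(c_1\cdots c_N)^{Q-1}s$ defines a map $\phi:{\rm Fr}^e_*\cO_\X(\Theta)\to\cO_\X$. Define $\phi_j$ in the same way, omitting $c_j$ from the product. Then
$$\phi(c_jh)=c_j\,\phi_j(h)$$
for every local section $h$. Take coordinates $(y,c)$ at a smooth point of $X_0$, and expand functions over the subring of $Q$-th powers. Then $\phi(h)$ is the $Q$-th root of the coefficient of $(\prod_iy_i\prod_jc_j)^{Q-1}$ in $(\prod_jc_j)^{Q-1}sh$. It follows that $\phi(1)$ restricts to $\phi_0(1)=1$ on $X_0$. So $\phi(1)$ is a unit of $H^0(\X,\cO_\X)=S$.

Tensor these maps with $\cL$ over $\U$. By \eqref{poles},
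$$\phi(1)\,f=\phi(f^Q)=\sum_jc_j\,\phi_j(f_jf^{Q-1})\in\m H .$$
This contradicts $f\notin\m H$. \qed

\section{Proof of Proposition \ref{counter}}

It is enough to treat $\fsl_4$, since in higher rank we may restrict to the weights which differ from the highest one by combinations of $\gamma_1,\gamma_2,\gamma_3$. We use many large factors to degenerate six small ones to monomial algebras, which leaves an interpolation problem.

The small factors are two copies each of $V(\om_1+\om_3)$, $V(\om_2+2\om_3)$ and $V(2\om_1+\om_2)$. They sit at the roots $c_1,\dots,c_6$ of monic quadratics $\mathsf A$, $\mathsf B$ and $\mathsf C$ respectively. Let $T$ be their tensor product. The large factors are $41$ copies of each $V(4\om_i+4\om_j)$ with $i<j$, at fixed points. The \emph{depth} of a vector is the highest weight minus its weight. We work in depths at most $\beta=2\gamma_1+4\gamma_2+2\gamma_3$.

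\subsection{Removing the large factors}
Let $g_\gamma(u)$ be the product of the $u-c$ over the points of those large factors whose highest weight is not orthogonal to $\gamma$. It has degree $41a_\gamma$, where $a_\gamma=2$ for simple roots and $a_\gamma=3$ otherwise. The subalgebra $\mathfrak k=\bigoplus_\gamma g_\gamma\C[u]f_\gamma$ kills the highest vectors of the large factors. So $U(\n_-[u])\otimes_{U(\mathfrak k)}T$ maps onto the full tensor product.

In our range of depths, the large factors agree with parabolic Verma modules. Comparing characters shows that the map is bijective there. Filter $T$ by $F_dT=U(\mathfrak k)_{\leq d}\,v$. By the PBW theorem, the graded character of the fusion product in these depths is that of $\gr T$, multiplied by a monomial and by
$$\prod_{\gamma>0}\ \prod_{0\leq s<41a_\gamma}(1-q^s\bz^{-\gamma})^{-1}.$$
It suffices to show that the graded character of $\gr T$ varies in depth $\beta$.

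\subsection{The monomial degeneration}
Filter each small factor by giving $f_\gamma$ the degree $a_\gamma$, and let $\Phi$ be the product filtration on $T$. Our degrees satisfy the strict inequalities $2+2>3$ and $3+3>3+2$, which place them in the interior of the cone of \cite{FFFM}. By \cite[Section 5]{FFFM}, the associated graded of $V(\sum_i\ell_i\om_i)$ is then a quotient of the polynomial ring in the $f_\gamma$ by a monomial ideal. A monomial survives exactly when, for all $i\leq j$, its exponents sum to at most $\ell_i+\cdots+\ell_j$ along each Dyck path from $\gamma_i$ to $\gamma_j$.

On $T$, the operators $f_\gamma g_\gamma u^s$ with $s\leq5$ span the same space as the operators $f_\gamma^{(j)}$ on the individual factors, so larger $s$ are not needed. A monomial of depth $\beta$ has at most $8$ letters, and so $\sum s\leq40$. Therefore, in depth $\beta$ and for $0\leq e\leq40$, the space $F_{41d+e}T$ lies between $\Phi_{d-1}$ and $\Phi_d$. Its image in $\Phi_d/\Phi_{d-1}$ is spanned by the monomials with $\sum a_\gamma=d$ and $\sum s\leq e$.

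As the ideals are monomial, we may rescale the $f_\gamma^{(j)}$ to remove the factors $g_\gamma(c_j)$. The image then splits according to the degree in each $f_\gamma$. The dimension of each summand is the rank of a matrix which is polynomial in the $c_j$, so it can only drop at special points. It suffices to find one summand whose dimension is not constant.

Take the summand of degree one in each of $f_{\gamma_1+\gamma_2}$, $f_{\gamma_2}$, $f_{\gamma_2+\gamma_3}$, $f_\theta$, and degree zero in the others. Let $x_1,x_2,x_3,y$ be the points of the factors on which these four letters act. The Dyck path inequalities say that $\mathsf A(x_2)\neq0$, and exclude exactly the following coincidences:
\begin{equation}\label{wheels}
\begin{gathered}
x_1=x_2\text{ a root of }\mathsf B,\qquad x_2=x_3\text{ a root of }\mathsf C,\\
x_1=x_3=y\text{ a root of }\mathsf A .
\end{gathered}
\end{equation}
Let $\Gamma$ be the $6\times4\times6\times6$ grid of quadruples with $\mathsf A(x_2)\neq0$, and $\Omega\subset\Gamma$ the complement of \eqref{wheels}. Our summand is the space of functions on $\Omega$ given by polynomials of degree at most $e$.

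\subsection{The interpolation problem}
For the residue pairing on $\Gamma$, the polynomials of degree at most $e$ and those of degree at most $17-e$ are each other's annihilators. For $e=14$, the codimension of our summand is therefore the dimension of the space of polynomials of degree at most $3$ vanishing on $\Gamma\setminus\Omega$. Every side of $\Gamma$ has at least four points, so such a polynomial vanishes on the full affine subspaces \eqref{wheels}.

Put $\xi=x_1-x_2$ and $\eta=x_2-x_3$. Expand in powers of $\xi$ and $\eta$, with coefficients in $\C[x_2,y]$. By the first two conditions, the coefficients of $\xi^i\eta^0$ are divisible by $\mathsf C(x_2)$, and those of $\xi^0\eta^j$ by $\mathsf B(x_2)$. The polynomials of degree at most $3$ satisfying these conditions are thus
$$b\,\eta\,\mathsf B(x_1)+b'\,\xi\,\mathsf C(x_3)+\xi\eta\,L,$$
with constants $b,b'$ and $\deg L\leq1$. On the line $x_1=x_3=y=a$ we have $\eta=-\xi$, and this expression becomes $\xi\,(b'\mathsf C(a)-b\,\mathsf B(a))-\xi^2L$. So the third condition says that $L$ is a combination of $x_1-y$ and $x_3-y$, and that $\mathsf A$ divides $b'\mathsf C-b\,\mathsf B$.

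The dimension is $2$ if $\mathsf A,\mathsf B,\mathsf C$ are linearly independent. It is $3$ if they are dependent, as for $u^2-1$, $u^2-4$, $u^2-9$. \qed

\end{appendix}

\end{document}
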